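# Baxter equation and ground state of the Bazhanov–Sergeev and Faddeev–Volkov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, at every finite width, the largest eigenvalue of the transfer matrix of the Bazhanov–Sergeev master model. We treat this transfer matrix as a modular invariant Baxter operator, along the lines of [BKP], and prove that its largest eigenvalue has no zero in the physical domain. This establishes the free energy formulae conjectured for the master model and for the Faddeev–Volkov model with real modular parameter. We also obtain the exact correlation length of the isotropic master model. In the scaling limit, its ground state energy converges to the solution of the sinh-Gordon thermodynamic Bethe ansatz, at every coupling.

## 1 Introduction

The inversion relation method of Stroganov and Baxter [St79, Ba82] yields the free energy of many integrable lattice models in a few lines. It rests on a hypothesis: the largest eigenvalue of the transfer matrix must be free of zeros in a suitable domain of the spectral parameter. The same hypothesis underlies the usual derivations of non-linear integral equations for finite-size effects [KP92]. For the six-vertex model, the free energy has been established by controlling the Bethe roots [DKKMT22]. That route is not available for the models with continuous spins studied here, which have no known Bethe reference state.

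The first of these is the Faddeev–Volkov model, a random surface whose weights are built from the double sine function. The second is the master model of Bazhanov and Sergeev, whose star–triangle relation is Spiridonov's elliptic beta integral [Sp01]. Their free energies were predicted by the inversion method in [BMS07] and [BS12]. A related problem concerns the sinh-Gordon model on a circle, whose ground state energy was conjectured by Al. Zamolodchikov and Lukyanov [Za06, Lu01]. The closest earlier work is that of Bytsko and Teschner [BT06, Te08]. They obtained Baxter equations and a quantum Wronskian for a lattice sinh-Gordon model, and reached the conjectured equation by taking the position of the zeros as an input. To our knowledge, neither free energy formula has been proved, nor has the absence of zeros.

Our starting point is the method of Babelon, Kozlowski and Pasquier [BKP] for the $q$-Toda chain, which develops [GP92]. There, a modular invariant Baxter operator has a kernel that factorises over the sites. A gauge transformation depending on the integration variables makes the Lax matrices triangular on this kernel, which gives the Baxter equation. We apply this method to the transfer matrix of the master model. Baxter operators for Sklyanin's elliptic Lax matrix were constructed earlier in [Zb00, CDKK13], and we claim no novelty for the algebraic identity in Section 3.2.

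The new step concerns the zeros. On the boundary of the physical domain, the modular invariant Wronskian takes the form $|\lambda|^2=1+Y$ with $Y\geq0$. No zero can therefore cross the boundary when the parameters vary, and the zeros can be counted in a limit where the model is trivial.

Section 2 defines the models and states the results. Section 3 derives the Baxter equation and the Wronskian. Section 4 identifies the ground state. Section 5 treats the correlation length, the scaling limit and the Faddeev–Volkov model. Appendix A carries out the hyperbolic limit of the weights, and Appendix B collects the special functions.

## 2 The two lattice models

### 2.1 The master model

Let $0<p\le q<1$ and $\rho=\sqrt{pq}=e^{-h}$. The model is symmetric in $p$ and $q$, so the ordering is no restriction. We write $\Gamma$ for the elliptic gamma function, and $f(x^{\pm1})=f(x)f(x^{-1})$.

Spins lie on the unit circle $\mathbb T$, with $x$ and $x^{-1}$ identified. The edge weight and the site measure are

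$$K_t(x,y)=\Gamma(t\,x^{\pm1}y^{\pm1}),\qquad d\mu(x)=\frac{(p;p)(q;q)}{4\pi}\,\frac{d\varphi}{\Gamma(x^{\pm2})},\quad x=e^{i\varphi},\ 0\le\varphi<2\pi .$$

The diagonal-to-diagonal transfer matrix $\mathbf Q(t)$ acts on $L^2(\mu^{\otimes N})$ with kernel

$$Q_t(\boldsymbol x,\boldsymbol y)=\prod_{n=1}^N K_t(x_n,y_n)\,K_{\rho/t}(x_n,y_{n-1}),\qquad y_0=y_N. \tag{2.1}$$

It is Hilbert–Schmidt and holomorphic in the annulus $\mathcal A=\{\rho<|t|<1\}$. For $\rho<t<1$ the kernel is strictly positive, and we denote the largest eigenvalue by $\Lambda_0(t)$. Section 3.1 shows that $\Lambda_0$ extends holomorphically to $\mathcal A$.

The partition function per site predicted in [BS12] is $\kappa(t^2)$, where

$$\kappa(w)=\exp\sum_{j\ge1}\frac{(1-\rho^{2j})\,(w^j+\rho^{2j}w^{-j})}{j\,(1-p^j)(1-q^j)(1+\rho^{2j})}. \tag{2.2}$$

We also use a rapidity $\zeta$, defined by $t^2=\rho\, e^{2ih\zeta/\pi}$. The annulus becomes the strip $|\mathrm{Im}\,\zeta|<\pi/2$, and $t^2$ has period $\ell=\pi^2/h$ in $\zeta$. Set $a=\log(q/p)/2h\in[0,1)$ and

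$$d(u)=\prod_{j\in\mathbb Z}\tanh^2\frac{u+j\ell}{2},\qquad G(u)=\frac1{2\pi}\sum_{\pm}\frac1{\cosh(u\pm i\pi a/2)} .$$

The kernel $G$ is positive and has integral $1$. On $(0,\ell)$ the function $-\log d$ is convex and symmetric, so

$$k:=\max d=d(\ell/2)<1 .$$

This number is the Jacobi modulus of nome $pq$.

**Theorem 1.** *For every $N\ge1$, the equation*

$$Y=d^{\,N}\exp\big(G*\log(1+Y)\big) \tag{2.3}$$

*has exactly one continuous, non-negative, $\ell$-periodic solution. For all $t\in\mathcal A$,*

$$\Lambda_0(t)=\kappa(t^2)^N\exp\int_{\mathbb R}\frac{\log(1+Y(u))}{2\pi\cosh(\zeta-u)}\,du,\qquad \|\mathbf Q(t)\|=|\Lambda_0(t)| . \tag{2.4}$$

*In particular, for $\rho<t<1$,*

$$1\le \Lambda_0(t)\,\kappa(t^2)^{-N}\le(1-k^N)^{-1/2}. \tag{2.5}$$

The bound (2.5) proves the Bazhanov–Sergeev formula, with an exponentially small error.

At the isotropic point $t=\sqrt\rho$ all edges carry the same weight. Let $\gamma_N$ be the ratio of the second to the first eigenvalue of the two-row transfer matrix $\mathbf Q\mathbf Q^*$ at this point.

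**Theorem 2.** $\ \lim_{N\to\infty}\gamma_N=k$.

The inverse correlation length is thus $m=\log(1/k)$. The finite-size part of the ground state energy is

$$E_N=-2\log\big(\Lambda_0(\sqrt\rho)\,\kappa(\rho)^{-N}\big).$$

**Theorem 3.** *Fix $a$. Let $h\to0$ and $N\to\infty$ with $Nm\to r\in(0,\infty)$. Then*

$$\frac{E_N}{m}\longrightarrow-\int_{\mathbb R}\frac{dv}{2\pi}\,\cosh v\,\log\big(1+e^{-\epsilon(v)}\big),\qquad \epsilon=r\cosh v-G*\log(1+e^{-\epsilon}),$$

*where $\epsilon$ is the unique solution for which $\epsilon-r\cosh v$ is bounded.*

This is the equation of [Za06, Lu01], with sinh-Gordon coupling $b^2=\log q/\log p$.

### 2.2 The Faddeev–Volkov model

Spins are now real. Let $b>0$ and $\eta=(b+b^{-1})/2$. By the symmetry $b\leftrightarrow b^{-1}$ we may take $b\le1$. Put $\Sigma(s)=\sinh(sb/2)\sinh(s/2b)$. For $0<\mathrm{Re}\,\alpha<\eta$, the edge weight is

$$W_\alpha(x)=e^{-2\pi\alpha|x|+U_\alpha(x)},\qquad U_\alpha(x)=\int_{\mathbb R}e^{isx}g_\alpha(s)\,ds,\qquad g_\alpha(s)=\frac{\sinh s\alpha}{2s\,\Sigma(s)}-\frac{2\alpha}{s^2}.$$

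This is the ratio of quantum dilogarithms used in [BMS07], without their normalising factor. A shift of the contour shows that $U_\alpha$ decays exponentially.

The transfer matrix $\mathbf Q^{\rm FV}(\alpha)$ acts on $L^2(\mathbb R^N)$ with kernel $\prod_n W_\alpha(x_n-y_n)W_{\eta-\alpha}(x_n-y_{n-1})$. By Schur's test it is bounded and holomorphic in $\alpha$. The operator commutes with translations of the surface, so its norm takes the place of the largest eigenvalue. The prediction of [BMS07] for the partition function per site is

$$\kappa_{\rm FV}(\alpha)=\exp\int_{\mathbb R}\Big(\frac{\tanh(s\eta)\cosh(s(2\alpha-\eta))}{4s\,\Sigma(s)}-\frac{\eta}{s^2}\Big)ds .$$

**Theorem 4.** *The quantity $\sigma_N(\alpha)=\log\|\mathbf Q^{\rm FV}(\alpha)\|-N\log|\kappa_{\rm FV}(\alpha)|$ is non-negative and non-increasing in $N$. Hence $\|\mathbf Q^{\rm FV}(\alpha)\|^{1/N}\to|\kappa_{\rm FV}(\alpha)|$.*

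## 3 The transfer matrix as a Baxter operator

### 3.1 Basic properties

The operator $\mathbf Q(t)$ commutes with the cyclic shift $\mathbf S$ and with the sign change $\mathbf \Pi:\boldsymbol x\mapsto-\boldsymbol x$. It has the following properties:

- i) $\mathbf Q(t)^*=\mathbf Q(\rho/\bar t)\,\mathbf S$ and $\mathbf Q(-t)=\mathbf Q(t)\mathbf \Pi$;
- ii) $[\mathbf Q(t),\mathbf Q(t')]=0$;
- iii) $\Gamma(t^2)^{-N}\mathbf Q(t)\psi\to\psi$ pointwise as $t\uparrow1$, for continuous $\psi$.

Property i) is read off from (2.1), for the appropriate orientation of $\mathbf S$.

For ii), note that the kernel of $\mathbf Q(t)\mathbf Q(t')$ is $\prod_nV_n(t,t')$, where

$$V_n(t,t')=\int K_t(x_n,y)K_{\rho/t}(x_{n+1},y)K_{t'}(z_n,y)K_{\rho/t'}(z_{n-1},y)\,d\mu(y).$$

Take $\rho<t<t'<1$, and evaluate

$$\iint K_{t'}(x_n,y')K_{\rho/t}(z_{n-1},y')K_{t/t'}(y,y')K_{\rho/t}(x_{n+1},y)K_{t'}(z_n,y)\,d\mu(y)\,d\mu(y')$$

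by the star–triangle relation (B.2), once in $y'$ and once in $y$. The two scalar factors agree, and we get

$$K_{\rho t'/t}(x_n,z_{n-1})\,V_n(t,t')=K_{\rho t'/t}(x_{n+1},z_n)\,V_n(t',t).$$

The positive prefactors cancel in the product over $n$. Analytic continuation then gives ii).

For iii), consider the positive measures $\nu_t(dy)=\Gamma(t^2)^{-1}K_t(x,y)\,d\mu(y)$. Since $\Gamma(t^2)\to\infty$, their mass away from $y=x^{\pm1}$ tends to zero. Relation (B.2) and $\Gamma(\rho)=1$ give

$$\int K_{\sqrt{\rho/t}}(1,y)^2\,\nu_t(dy)\longrightarrow K_{\sqrt\rho}(1,x)^2 ,$$

so their total mass tends to $1$. Finally, $K_{\rho/t}\to K_\rho=1$ uniformly. This proves iii).

By i) and ii), the operators $\mathbf Q(t),\mathbf S,\mathbf \Pi$ have a joint orthonormal eigenbasis. Each eigenvalue $\Lambda(t)$ is holomorphic in $\mathcal A$ and satisfies

$$\overline{\Lambda(t)}=\omega\,\Lambda(\rho/\bar t),\qquad \Lambda(-t)=\pm\Lambda(t),\qquad|\omega|=1. \tag{3.1}$$

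Eigenvalues that vanish identically play no role and are discarded.

By the Perron–Frobenius–Jentzsch theorem, $\mathbf Q(\sqrt\rho)$ has a positive eigenfunction $\psi_0$. Its eigenvalue is simple and strictly dominant. So $\psi_0$ is a joint eigenfunction and, being positive, it has eigenvalue $\Lambda_0(t)$ for every $t\in(\rho,1)$.

### 3.2 The Baxter equation

Until the end of Section 4.2 we assume $p<q$. We write $w=t^2$ and $\theta(\cdot)=\theta(\cdot\,;p)$.

**Proposition 5.** *For every eigenvalue $\Lambda$ there is a holomorphic function $T$ on $\mathbb C^*$ such that*

$$T(t)\Lambda(t)=\theta(w/q)^N\Lambda(q^{-1/2}t)+\rho^N\theta(pw)^N\Lambda(q^{1/2}t)\quad\text{for } p<|w|<q, \tag{3.2}$$

$$T(p^{1/2}t)=\big(-q/(\rho w)\big)^N\,T(t). \tag{3.3}$$

*Proof.* We first define the Lax matrix. Let $\mathcal V$ be the two-dimensional space of holomorphic functions on $\mathbb C^*$ with $f(1/v)=f(v)$ and $f(pv)=f(v)/(pv^2)$. It contains $f_c(v)=\theta(cv^{\pm1})$ for every $c\neq0$.

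The function $v^{-1}\theta(vy^{\pm1})$ is antisymmetric in $(v,y)$ and belongs to $\mathcal V$ in each variable. Therefore

$$v^{-1}\theta(vy^{\pm1})=\det\big(e(v),e(y)\big)$$

for a nowhere vanishing column vector $e$ whose entries form a basis of $\mathcal V$.

Put $c=q^{-1/2}t$, $c'=p^{1/2}/t$ and $D^{\sigma}F(x)=F(q^{\sigma/2}x)$. The formula

$$\det\big(e(v),\mathbf L\,e(v')\big)=-\sum_{\sigma=\pm1}\frac{x^\sigma}{\theta(x^{2\sigma})}\,\theta(cx^{-\sigma}v^{\pm1})\,\theta(c'x^{-\sigma}v'^{\pm1})\,D^\sigma \tag{3.4}$$

defines a $2\times2$ matrix $\mathbf L(t)$ of difference operators. Let $\mathbf T(t)=\mathrm{tr}\,\mathbf L_N\cdots\mathbf L_1$, where $\mathbf L_n$ acts on $x_n$.

Next we triangularise $\mathbf L$ on one factor $F_t(x)=K_t(x,y)K_{\rho/t}(x,y')$ of the kernel. By (B.1),

$$D^\sigma K_t(x,y)=\theta(cx^\sigma y^{\pm1})\,K_{q^{-1/2}t}(x,y)=\frac{K_{q^{1/2}t}(x,y)}{\theta(cx^{-\sigma}y^{\pm1})}.$$

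The same holds for $K_{\rho/t}$, with $c'$ in place of $c$. The addition formula (B.3) gives

$$-\sum_{\sigma=\pm1}\frac{x^\sigma}{\theta(x^{2\sigma})}\,\theta(cx^{-\sigma}v^{\pm1})\,\theta(cx^\sigma y^{\pm1})=c\,\theta(c^2)\det\big(e(v),e(y)\big).$$

Apply (3.4) to $F_t$, first with $v'=y'$ and then with $v=y$. In each case one theta factor cancels a denominator, and the last identity performs the sum. For the matrix of functions $M=\mathbf LF_t$ and all $\xi\in\mathbb C^2$, this yields

$$M\,e(y')=c\,\theta(c^2)\,F_{q^{-1/2}t}\;e(y),\qquad \det\big(e(y),M\xi\big)=-c'\theta(c'^2)\,F_{q^{1/2}t}\,\det\big(e(y'),\xi\big).$$

At site $n$ we have $(y,y')=(y_n,y_{n-1})$. The product $M_N\cdots M_1$ thus preserves the line through $e(y_0)$. The two formulae give its action on this line and on the quotient. Hence

$$\mathbf T(t)\,Q_t=\big(c\,\theta(c^2)\big)^NQ_{q^{-1/2}t}+\big(-c'\theta(c'^2)\big)^NQ_{q^{1/2}t}. \tag{3.5}$$

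We now pass to eigenvalues. For $p<|w|<q$, the three spectral parameters in (3.5) lie in $\mathcal A$. Moreover, $Q_t$ is holomorphic in $\boldsymbol x$ near $\{q^{1/2}\le|x_n|\le q^{-1/2}\}$. The eigenfunction $\psi$ is holomorphic there too, since $\psi=\mathbf Q(t)\psi/\Lambda(t)$ for some such $t$.

Choose $\boldsymbol x\in\mathbb T^N$ with $\psi(\boldsymbol x)\ne0$ and all $x_n^2\ne1$, and set

$$T(t)=c^{-N}(\mathbf T(t)\psi)(\boldsymbol x)/\psi(\boldsymbol x).$$

Integrating (3.5) against $\psi$ gives (3.2), because $-c'\theta(c'^2)/c=\rho\,\theta(pw)$.

It remains to prove (3.3). The map $If(v)=p^{1/4}vf(p^{1/2}v)$ is an involution of $\mathcal V$. Acting on both variables, it changes the sign of $v^{-1}\theta(vy^{\pm1})$. So $Ie=g\,e$ for a matrix $g$ with $\det g=-1$. From (B.1),

$$f_{p^{1/2}c}=-p^{1/4}c^{-1}If_c,\qquad f_{p^{-1/2}c}=-p^{-3/4}c\,If_c .$$

Inserting these in (3.4) gives $\mathbf L(p^{1/2}t)=-q^{1/2}w^{-1}\,g^{-1}\mathbf L(t)\,g$, and (3.3) follows. ∎

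### 3.3 Analytic properties and the quantum Wronskian

Equation (3.2) continues $\Lambda$ to a meromorphic function on $\mathbb C^*$, and (3.1) and (3.2) remain valid there.

The left side and the last term of (3.2) are holomorphic for $p<|w|<1$. So $\theta(w)^N\Lambda(t)$ is holomorphic for $p/q<|w|<1/q$. The only zero of $\theta$ in this region is $w=1$. On the other hand, (2.2) shows that $(1-w)\kappa(w)$ is holomorphic and free of zeros for $\rho^2<|w|<1/q$. Consequently

$$\lambda(t)=\Lambda(t)\,\kappa(t^2)^{-N}$$

is holomorphic for $\rho<|t|<q^{-1/2}$. By (3.1), $|\lambda(t)|=|\lambda(\rho/\bar t)|$, and $\lambda$ is holomorphic near the whole of $\overline{\mathcal A}$. We write $\lambda^\sharp(t)=\overline{\lambda(1/\bar t)}$.

**Proposition 6.** *For every eigenvalue, and for $q<|w|<1/q$,*

$$\lambda(t)\,\lambda^\sharp(t)=1+\Delta(w)^N\,\lambda(q^{1/2}t)\,\lambda^\sharp(q^{-1/2}t). \tag{3.6}$$

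*Here $\Delta$ is the function (B.4), which satisfies $\Delta(e^{2ihu/\pi})=d(u)$. All the factors in (3.6) are holomorphic in this region.*

*Proof.* Write (3.2) at $p^{1/2}t$ and use (3.3). This gives

$$T(t)\Lambda(p^{1/2}t)=\rho^N\theta(w/q)^N\Lambda(p^{1/2}q^{-1/2}t)+\theta(pw)^N\Lambda(\rho t).$$

Eliminate $T$ between this equation and (3.2). The modular invariant combination

$$C(t)=\Lambda(t)\Lambda(\rho t)-\rho^N\Lambda(p^{1/2}t)\Lambda(q^{1/2}t)$$

is then seen to satisfy $\theta(pw)^NC(t)=\theta(w/q)^NC(q^{-1/2}t)$. By (B.1), $\Gamma(w^{\pm1})^N$ satisfies the same equation. Their ratio is therefore invariant under $t\mapsto q^{1/2}t$.

By (3.1) and (B.5),

$$\frac{\omega\,C(t)}{\Gamma(w^{\pm1})^N}=\lambda(t)\lambda^\sharp(t)-\Delta(w)^N\lambda(q^{1/2}t)\lambda^\sharp(q^{-1/2}t).$$

The right side is holomorphic for $q<|w|<1/q$. This region contains a closed fundamental annulus, so the ratio is constant.

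Since $\Delta(1)=0$, the constant is $|\lambda(1)|^2$. By (B.5), the residues of $\kappa$ and $\Gamma$ at $w=1$ agree up to sign. Property iii) then gives $|\lambda(1)|=1$. ∎

## 4 The ground state

### 4.1 A bound on all eigenvalues

We view $|\lambda|$ as a function of $\zeta$. It is $\ell$-periodic and invariant under $\zeta\mapsto\bar\zeta$. For $|t|=1$, equation (3.6) reads

$$|\lambda(u\pm i\pi/2)|^2=1+d(u)^N\,|\lambda(u-i\pi a/2)|^2,\qquad u\in\mathbb R. \tag{4.1}$$

By the maximum principle, $\sup|\lambda|^2\le1+k^N\sup|\lambda|^2$. Thus

$$|\lambda|^2\le B:=(1-k^N)^{-1}\quad\text{on }\overline{\mathcal A}. \tag{4.2}$$

Consider the order-preserving map

$$\Phi(f)=G*\log\big(1+d^Ne^f\big)$$

on $\ell$-periodic functions. It sends functions $f\le\log B$ to continuous functions with values in $[0,\log B]$. On the latter set it is a contraction for the supremum norm, with constant $k^NB/(1+k^NB)=k^N$. Contraction arguments for such equations go back to [FKS99].

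Any continuous fixed point satisfies $e^{\sup f}\le1+k^Ne^{\sup f}$, so it lies in that set. Hence there is a unique fixed point $f_*$, and $Y=d^Ne^{f_*}$ is the unique solution of (2.3). Define

$$\lambda_*(\zeta)=\exp\int_{\mathbb R}\frac{\log(1+Y(u))}{2\pi\cosh(\zeta-u)}\,du .$$

By Poisson's formula for the strip, $\log|\lambda_*|^2$ is the bounded harmonic function equal to $\log(1+Y)$ on both boundary lines. On the line $\mathrm{Im}\,\zeta=-\pi a/2$, this harmonic extension is convolution with $G$.

**Lemma 7.** *Every eigenvalue satisfies $|\lambda|\le|\lambda_*|$ in $\mathcal A$. If $\lambda$ has no zero in $\mathcal A$, then $|\lambda|=|\lambda_*|$.*

*Proof.* Let $f(u)=\log|\lambda(u-i\pi a/2)|^2$. Since $\log|\lambda|$ is subharmonic, (4.1) gives $f\le\Phi(f)$. By (4.2) we may iterate:

$$f\le\Phi(f)\le\Phi^2(f)\le\cdots\longrightarrow f_* .$$

So $|\lambda|^2\le1+Y$ on the boundary, and $|\lambda|\le|\lambda_*|$ inside.

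If $\lambda$ has no zero, then $\log|\lambda|$ is harmonic. In that case $f=\Phi(f)$, so $f=f_*$. ∎

### 4.2 Counting the zeros

**Proposition 8.** *The function $\lambda_0=\Lambda_0\kappa^{-N}$ has no zero in $\mathcal A$.*

*Proof.* We first show that the number of zeros is locally constant on the connected set $\{0<p<q<1\}$.

The eigenvalue $\Lambda_0(\sqrt\rho)$ is simple and isolated. So $\psi_0$, suitably normalised, depends continuously on $(p,q)$ in the supremum norm. It follows that $\lambda_0(t)$ is jointly continuous in $(p,q,t)$ for $t$ in the open annulus.

For $|t|$ close to $1$, the last term of (3.6) involves only values of $\lambda_0$ in the open annulus. This term is therefore jointly continuous, and it is non-negative when $|t|=1$. Near any given $(p,q)$, there is thus a fixed $R<1$ such that the right side of (3.6) does not vanish for $R\le|t|\le1$.

Since $\lambda_0^\sharp$ is holomorphic there, $\lambda_0$ has no zero in this collar. By reflection, it has none in $\rho\le|t|\le\rho/R$. The argument principle on the circles $|t|=R$ and $|t|=\rho/R$ now shows that the number of zeros is locally constant.

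We compute this number for $p=q^2$ and $q\to0$, at fixed $N$. There are two regions.

- For $q<|w|\le1$, formula (B.4) gives $|\Delta(w)|=O(\rho/q)=O(q^{1/2})$, and $k=O(\rho)$. By (4.2), the last term of (3.6) has modulus at most $B|\Delta|^N$, which is less than $1$ for small $q$. So there is no zero here, nor, by reflection, for $\rho^2\le|w|<p$.

- For $p\le|w|\le q$, both $|t|$ and $|\rho/t|$ lie between $\rho$ and $q^{1/2}$. Hence $Q_t\to1$ uniformly. Also $\mu(\mathbb T)\to1$. Since $\psi_0>0$,
$$\Lambda_0(t)=\frac{\iint Q_t(\boldsymbol x,\boldsymbol y)\,\psi_0(\boldsymbol y)\,d\mu(\boldsymbol x)\,d\mu(\boldsymbol y)}{\int\psi_0\,d\mu}\longrightarrow1$$
uniformly in this region.

The number of zeros is therefore $0$. ∎

### 4.3 Proof of Theorem 1

Let $p<q$. Lemma 7 and Proposition 8 give $|\lambda_0|=|\lambda_*|$. Both functions are positive at $\zeta=0$, so $\lambda_0=\lambda_*$.

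The operator $\mathbf Q(t)$ is normal, and by Lemma 7 no eigenvalue exceeds $|\Lambda_0(t)|$ in modulus. This proves (2.4). The bound (2.5) follows from $1\le1+Y\le B$.

Both sides of each identity in (2.4) are continuous in $(p,q)$, which settles the case $p=q$. ∎

**Complex conjugate nomes.** The weights are also positive when $q=\bar p$. The formula for $\Lambda_0(t)$ and the bound (2.5) remain true in this regime for $\rho<t<1$.

To see this, write $p=\rho e^{-ha}$ and $q=\rho e^{ha}$, with $a$ imaginary. The kernel $G$ is still positive with integral $1$, so $\Phi$ is still a contraction. Both sides of the formula continue analytically in $a$ near each point of $(-1,1)\cup i\mathbb R$. For the left side, this holds because the eigenvalue is simple and isolated. For the right side, it follows from the implicit function theorem, since $\|\Phi'(f_*)\|\le k^N$. The two sides agree on $(-1,1)$, hence on $i\mathbb R$.

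## 5 Three consequences

### 5.1 The correlation length

We prove Theorem 2. We first obtain a gap that is uniform in $N$, and then find its value by exchanging the two lattice directions. The link between finite-size corrections and masses is familiar in field theory [Lü86].

Let $p<q$. Choose $R\in(q^{1/2},1)$ such that $|\Delta(t^2)|\le(1+k)/2$ for $R\le|t|\le1$. For large $N$, equations (3.6) and (4.2) show that no eigenvalue $\lambda$ vanishes in this collar. All zeros in $\mathcal A$ therefore lie in $\rho/R\le|t|\le R$.

The eigenvalue $\lambda$ of any basis vector other than $\psi_0$ has at least one zero. Otherwise Lemma 7 would give $|\lambda|=|\lambda_0|$, contrary to the strict dominance of $\Lambda_0(\sqrt\rho)$.

The function $\lambda/\lambda_0$ is thus bounded by $1$ in $\mathcal A$ and vanishes somewhere in a fixed compact set. By Montel's theorem and the maximum principle, there is $\delta=\delta(\rho,R)<1$ such that

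$$\gamma_N\le\delta\quad\text{for all large }N. \tag{5.1}$$

At fixed $\rho$, the choice of $R$ and the threshold for $N$ are uniform as $q\downarrow\rho$. Since $\gamma_N$ is continuous in $(p,q)$, the bound (5.1) also holds for $p=q$.

Now fix $t=\sqrt\rho$, and let $Z_{M,N}=\mathrm{Tr}\,(\mathbf Q\mathbf Q^*)^M$ at width $N$. This is the partition function on the graph

$$\{(i,j)\in\mathbb Z_{2N}\times\mathbb Z_{2M}:\ i+j\text{ even}\},$$

with the same weight on all diagonal edges. Hence $Z_{M,N}=Z_{N,M}$. We have

$$Z_{M,N}=\kappa(\rho)^{2MN}e^{-ME_N}\big(1+X_N(M)\big),\qquad X_N(M)=\sum_{\psi\ne\psi_0}|\Lambda/\Lambda_0|^{2M},$$

where the sum runs over the eigenbasis at width $N$. The symmetry becomes

$$\log\big(1+X_M(N)\big)=-ME_N+NE_M+\log\big(1+X_N(M)\big). \tag{5.2}$$

Since $d^N\le Y\le Bd^N$ and $\max d=k$, Theorem 1 gives $-E_N=k^{N+o(N)}$.

The Hilbert–Schmidt norm of (2.1) gives $X_N(1)\le C^N$ for some constant $C$. With (5.1), this yields $X_N(M)\le C^N\delta^{M-1}$. Choose an integer $A\ge2$ with $C\delta^A\le k^2$. For $AN\le M\le3AN$, the last two terms of (5.2) are then $O(k^{3N/2})$. So

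$$X_M(N)=k^{N+o(N)}\qquad\text{for } AN\le M\le3AN .$$

For large $M$, this applies to $N=n$ and to $N=2n$, where $n=\lfloor M/2A\rfloor$. By the definition of $X_M$,

$$\frac{X_M(2n)}{X_M(n)}\le\gamma_M^{\,n}\le X_M(n).$$

Both bounds equal $k^{n+o(n)}$. Hence $\gamma_M\to k$. ∎

### 5.2 The sinh-Gordon limit

We prove Theorem 3. Here $\ell\to\infty$. Put $u=\ell/2+v$.

We have $-\log\tanh^2(u/2)\ge4e^{-|u|}$, with asymptotic equality as $|u|\to\infty$. It follows that $m\sim8e^{-\ell/2}$ and that $d^N\to e^{-r\cosh v}$ locally uniformly. Moreover $B\to(1-e^{-r})^{-1}$. So, eventually,

$$\log(1+Y)\le C\,e^{-(r/2)\cosh v}\qquad\text{for }|v|\le\ell/2. \tag{5.3}$$

The functions $f_*=G*\log(1+Y)$ are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge locally uniformly in $v$. By dominated convergence, the limit is a bounded solution of

$$f=G*\log\big(1+e^{-r\cosh v+f}\big).$$

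The contraction argument of Section 4.1, with $e^{-r}$ in place of $k^N$, shows that this solution is unique. So the whole family converges, and $Y\to e^{-\epsilon}$ with $\epsilon=r\cosh v-f$.

By (2.4),

$$-\frac{E_N}{m}=\int_{-\ell/2}^{\ell/2}\log(1+Y)\,\sum_{j\in\mathbb Z}\frac{1}{\pi m\cosh\big(v+(j+\frac12)\ell\big)}\;dv .$$

The sum is bounded by $C\cosh v$ and tends to $(\cosh v)/2\pi$. With (5.3), dominated convergence gives the result. ∎

### 5.3 The Faddeev–Volkov free energy

We prove Theorem 4. Set $p=e^{-\varepsilon/b}$, $q=e^{-\varepsilon b}$ and $t=\rho\,e^{\varepsilon\alpha}$. Appendix A realises $e^{-N\pi^2\eta/3\varepsilon}\mathbf Q(t)$ as an operator $\mathbf Q^\varepsilon(\alpha)$ on $L^2(\mathbb R^N)$ with the same norm. It also shows that, as $\varepsilon\to0$:

- a) the kernel of $\mathbf Q^\varepsilon(\alpha)$ converges locally uniformly to that of $\mathbf Q^{\rm FV}(\alpha)$;
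- b) the kernel of $\mathbf Q^\varepsilon(\eta/2)$ is non-negative and at most $e^{O(\varepsilon)}$ times that of $\mathbf Q^{\rm FV}(\eta/2)$;
- c) $e^{-\pi^2\eta/3\varepsilon}\kappa(t^2)\to\kappa_{\rm FV}(\alpha)$.

By Theorem 1, the function

$$H_\varepsilon(\alpha)=\log\|\mathbf Q(t)\|-N\log|\kappa(t^2)|=\log|\lambda_*|$$

is non-negative and harmonic in $0<\mathrm{Re}\,\alpha<\eta$. It is also non-increasing in $N$, because $d\le1$ and $\Phi$ preserves order.

Properties b) and c) give $\limsup H_\varepsilon(\eta/2)\le\sigma_N(\eta/2)$. By Harnack's inequality, every sequence $\varepsilon\to0$ has a subsequence along which $H_\varepsilon$ converges to a harmonic function $H$.

Test the operators against compactly supported functions. Then a) and c) give $\sigma_N\le H$ throughout the strip.

The function $\sigma_N-H$ is subharmonic and non-positive, and it vanishes at $\eta/2$. By the maximum principle it vanishes identically. Hence $H_\varepsilon\to\sigma_N$, and $\sigma_N$ is non-negative and non-increasing in $N$. ∎

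## 6 Conclusion

Reading the transfer matrix as a Baxter operator gives a Wronskian relation whose positivity keeps zeros off the boundary of the physical annulus. The analyticity hypothesis of the inversion method then becomes a theorem for the master model. Its finite-size ground state, its correlation length and the Faddeev–Volkov free energy all follow.

Theorem 3 concerns the ground state energy only. We have not shown that the lattice field converges to the sinh-Gordon field constructed probabilistically in [GGV24]. We have also not treated the Faddeev–Volkov model with non-real $b$, or classified the excited states, although all of them satisfy (3.6).

## Appendix A. The hyperbolic limit of the weights

Use the parameters of Section 5.3, so that $\rho=e^{-\varepsilon\eta}$. Parametrise a spin as $ie^{i\varepsilon x}$ with $|x|<\pi/2\varepsilon$. The series for $\log\Gamma$ gives

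$$\log\big(\Gamma(te^{i\varepsilon x})\Gamma(te^{-i\varepsilon x})\big)=\varepsilon\sum_{j\ne0}e^{ij\varepsilon x}\Big(g_\alpha(j\varepsilon)+\frac{2\alpha}{j^2\varepsilon^2}\Big).$$

We sum the first part by Poisson's formula. For the second we use

$$\sum_{j\ge1}j^{-2}\cos j\varphi=\pi^2/6-\pi\varphi/2+\varphi^2/4,\qquad 0\le\varphi\le2\pi .$$

The edge weight becomes

$$K_t=W_\alpha(x-y)\,\exp\Big(\frac{\pi^2\alpha}{3\varepsilon}+2\varepsilon\alpha(x^2+y^2)-2\varepsilon g_\alpha(0)+R_\alpha(x,y)\Big),$$

$$R_\alpha(x,y)=\sum_{j\ne0}U_\alpha\Big(x-y+\frac{2\pi j}{\varepsilon}\Big)+\sum_{j\in\mathbb Z}U_\alpha\Big(x+y+\frac{(2j+1)\pi}{\varepsilon}\Big).$$

For the measure, fold the circle by $x\sim x^{-1}$ and apply Jacobi's imaginary transformation. This gives $d\mu=e^{\varepsilon\eta/4-4\varepsilon\eta x^2}J(x)\,dx$, where

$$J(x)=\prod_{\beta=b,\,b^{-1}}\ \prod_{j\ge0}\big(1-e^{-4\pi^2\beta(j+1)/\varepsilon}\big)\prod_\pm\big(1-e^{-2\pi\beta((2j+1)\pi/\varepsilon\pm2x)}\big).$$

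Conjugate $\mathbf Q(t)$ by the square root of this density and extend it by zero. Each variable meets one edge with parameter $\alpha$ and one with parameter $\eta-\alpha$, so the Gaussian factors cancel. On the cube $|x_n|,|y_n|<\pi/2\varepsilon$, the kernel of $\mathbf Q^\varepsilon(\alpha)$ is that of $\mathbf Q^{\rm FV}(\alpha)$ multiplied by

$$e^{O(\varepsilon)}\prod_n\sqrt{J(x_n)J(y_n)}\;e^{R_\alpha(x_n,y_n)+R_{\eta-\alpha}(x_n,y_{n-1})}.$$

The factor $e^{O(\varepsilon)}$ does not depend on the spins. Since $J\to1$ and $R_\alpha\to0$ locally uniformly, a) holds.

For b), note that $0\le J\le1$. It is therefore enough to show $U_{\eta/2}\le0$. We have

$$-(\log W_{\eta/2})''(x)=\int_{\mathbb R} e^{isx}\,\frac{s}{2\sinh(sb/2)}\cdot\frac{\sinh(s\eta/2)}{\sinh(s/2b)}\,ds .$$

Both factors are positive definite functions of $s$, because $\eta\le1/b$. So $U_{\eta/2}$ is concave on $(0,\infty)$. It is even and tends to $0$ at infinity, hence it is non-positive.

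For c), the series (2.2) shows that $\log\kappa(t^2)-\pi^2\eta/3\varepsilon$ is the Riemann sum, over $s\in\varepsilon\mathbb Z\setminus\{0\}$, of the integral defining $\log\kappa_{\rm FV}(\alpha)$. The integrand is continuous and $O(s^{-2})$ at infinity, so the sums converge.

## Appendix B. Special functions

We use $(z;p)=\prod_{j\ge0}(1-zp^j)$, $\ \theta(z;p)=(z;p)(p/z;p)$ and

$$\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz}.$$

For $pq<|z|<1$,

$$\log\Gamma(z)=\sum_{j\ge1}\frac{z^j-(pq/z)^j}{j(1-p^j)(1-q^j)} .$$

These functions satisfy

$$\Gamma(qz)=\theta(z;p)\Gamma(z),\qquad\Gamma(z)\Gamma(pq/z)=1,\qquad\theta(pz;p)=\theta(1/z;p)=-\theta(z;p)/z, \tag{B.1}$$

and consequently $\Gamma(z^{\pm1})^{-1}=\theta(z;p)\,\theta(1/z;q)$.

For $|t_i|<1$ and $t_1t_2t_3=\rho$, the elliptic beta integral [Sp01] reads

$$\int\prod_{i=1}^3K_{t_i}(x_i,y)\,d\mu(y)=\prod_{i=1}^3\Gamma(t_i^2)\prod_{i<j}K_{t_it_j}(x_i,x_j). \tag{B.2}$$

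The Weierstrass addition formula is

$$\theta(xy^{\pm1})\theta(uv^{\pm1})-\theta(xv^{\pm1})\theta(uy^{\pm1})=\frac uy\,\theta(yv^{\pm1})\,\theta(xu^{\pm1}). \tag{B.3}$$

Finally, define

$$\Delta(w)=\rho\,(1-w)(1-w^{-1})\prod_{j\ge1}\big[(1-\rho^{2j}w)(1-\rho^{2j}w^{-1})\big]^{2(-1)^j}. \tag{B.4}$$

On $|w|=1$ we have $\log\Delta=-h-\sum_{j\ne0}j^{-1}\tanh(jh)\,w^j$. The Fourier transform of $\log\tanh^2(u/2)$ is $-2\pi s^{-1}\tanh(\pi s/2)$. Periodising it gives $\Delta(e^{2ihu/\pi})=d(u)$.

The function $\kappa$ satisfies

$$\kappa(\rho^2/w)=\kappa(w),\qquad\kappa(w)\kappa(1/w)=\Gamma(w^{\pm1}),\qquad\rho\,\kappa(qw)\kappa(q/w)=\Delta(w)\,\Gamma(w^{\pm1}). \tag{B.5}$$

The first identity is clear from (2.2). The other two follow by comparing the Fourier coefficients of the logarithms on $|w|=1$, using $1+\rho^{2j}-p^j-q^j=(1-p^j)(1-q^j)$.
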